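\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Anomalies as sharp bounds for massive fields in the Achucarro-Ortiz black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalies fix the fluxes of a massless field in the $(1+1)$-dimensional Achucarro-Ortiz black hole. We show that in the Hartle-Hawking state they also give sharp bounds for fields of arbitrary mass. The outgoing energy flux of a massive scalar exceeds the anomaly value at every exterior radius, and the excess increases monotonically to a limit independent of the mass. The gauge anomaly bounds the outgoing charge flux of a Dirac field for all masses and exterior radii if and only if the charge does not exceed an explicit threshold. At the inner horizon the energy flux of a massive scalar lies strictly between the anomaly value and zero. With a dilaton coupling $r^{p}$, $-1<p<3$, this flux has the sign of $-\cos (\pi p/2)$ and vanishes only for the BTZ coupling $p=1$.

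Keywords: Achucarro-Ortiz black hole; stress tensor; trace anomaly; gauge anomaly; gravitational anomaly; Hawking radiation; Cauchy horizon
\end{abstract}

\pacs{04.62.+v, 04.70.Dy, 11.30.--j}
\maketitle

\section{Introduction}

An anomaly is the failure of a classical identity after quantization. In two dimensions anomalies are strong enough to determine the Hawking flux. Christensen and Fulling obtained it from the trace anomaly \cite{CF}, Robinson and Wilczek from the gravitational anomaly \cite{RW}, and Iso, Umetsu and Wilczek included the gauge anomaly \cite{IUW}. Setare treated the BTZ black hole \cite{Setare}, and Xiao, Liu and Zhang applied all three anomalies to the Achucarro-Ortiz black hole \cite{XLZ}. The method was later made covariant \cite{BK} and extended to higher-spin currents \cite{IMU}.

These calculations are exact for conformal fields. With a mass or a dilaton coupling the Ward identities contain an unknown expectation value, and the anomalies no longer determine the fluxes. Such fields have been studied with approximate effective actions \cite{BDR}, with uniform and WKB approximations \cite{FSZ,Diatlyk}, and numerically, most recently for charged four-dimensional black holes \cite{Breen}.

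The situation at an inner horizon is similar. The flux of a two-dimensional conformal field has long been known \cite{BD}. For other fields there are mode integrals, whose sign is usually found numerically \cite{ZLO,HWZ,CPT}. The BTZ black hole is a solvable exception, in which the flux cancels \cite{DRS,HWZ}.

In this paper we prove that the anomaly values of \cite{XLZ} are sharp bounds for massive fields. No expansion in the mass or in the black hole parameters is used to obtain the bounds, and we know of no earlier inequalities of this kind. Section II describes the background. In Section III we bound the stress tensor of a scalar field outside the horizon, with the results (\ref{main1}) and (\ref{main1b}). In Section IV we find the necessary and sufficient condition (\ref{main2}) for the gauge anomaly to bound the flux of a Dirac field. In Section V we follow the Hawking radiation to the inner horizon and obtain (\ref{main3}) and (\ref{main4}). Section VI contains conclusions and comments.

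\section{Achucarro-Ortiz black hole}

We use units with $\Lambda =1$. The Kaluza-Klein reduction \cite{AO} of the BTZ solution \cite{BTZ} has dilaton $r$, electrostatic potential $A=J/2r^{2}$, and metric
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f},\qquad f=r^{2}-M+\frac{J^{2}}{4r^{2}}=\frac{(r^{2}-r_{+}^{2})(r^{2}-r_{-}^{2})}{r^{2}}.
\end{equation}
Here $M=r_{+}^{2}+r_{-}^{2}$ and $J=2r_{+}r_{-}$, and we assume $0<r_{-}<r_{+}$. The surface gravities are $\kappa _{\pm }=(r_{+}^{2}-r_{-}^{2})/r_{\pm }$. We write $\kappa =\kappa _{+}$ and $T_{H}=\kappa /2\pi $. The Ricci scalar is $R=-f''$, where a prime means $d/dr$.

Let $dx=dr/f$, $u=t-x$ and $v=t+x$. The exterior is $-\infty <x<0$, and a subscript $x$ denotes a derivative. The function $h=f^{-1/2}$ satisfies
\begin{equation}
h_{xx}=Ph,\qquad P=\frac{f'^{2}-2ff''}{4}=M-\frac{3J^{2}}{2r^{2}}+\frac{3MJ^{2}}{4r^{4}}-\frac{J^{4}}{8r^{6}}. \label{P}
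\end{equation}
We have $P(r_{\pm })=\kappa _{\pm }^{2}$ and $P'=-ff'''/2=3J^{2}f/r^{5}$. So in the exterior $P$ increases strictly from $\kappa ^{2}$ to $M$.

For the outgoing modes of massless fields, the covariant gauge and gravitational anomalies read \cite{IUW,BK}
\begin{equation}
j'=-\frac{e^{2}}{2\pi }A',\qquad T_{uu}'=\frac{ff'''}{96\pi }.
\end{equation}
Here $j$ is the outgoing charge flux of a Dirac field of charge $e$, and $T_{uu}$ is the outgoing energy flux of a real scalar. Regularity requires both to vanish at $r_{+}$, which gives the \emph{anomaly values}
\begin{equation}
j^{\rm an}=\frac{e^{2}}{2\pi }\left[ A(r_{+})-A(r)\right] ,\qquad T_{uu}^{\rm an}=\frac{\kappa ^{2}-P(r)}{48\pi }. \label{an}
\end{equation}
The constants $e^{2}A(r_{+})/2\pi $ and $\kappa ^{2}/48\pi =\pi T_{H}^{2}/12$ are the Hawking fluxes of \cite{XLZ} for these two fields. The quasi-flat region assumed in that paper is not needed.

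From now on all fields are in the Hartle-Hawking state, with the standard reflecting (fastest fall-off) condition at infinity. Ingoing and outgoing fluxes are then equal. The symbols $T_{\mu \nu }$, $j$ and $\langle \phi ^{2}\rangle $ denote renormalized expectation values.

\section{Trace anomaly}

Consider a real scalar with $(\Box -W)\phi =0$, where $W=W(r)$, and put $V=fW$. The standard Ward identities are \cite{Vass}
\begin{equation}
\nabla ^{\mu }T_{\mu \nu }=-\frac{1}{2}\langle \phi ^{2}\rangle \nabla _{\nu }W,\qquad T_{\mu }^{\mu }=\frac{R}{24\pi }-\frac{W}{4\pi }-W\langle \phi ^{2}\rangle .
\end{equation}
The first gives $\partial _{x}T_{uu}=-\frac{f}{4}(\partial _{x}T_{\mu }^{\mu }+\langle \phi ^{2}\rangle W_{x})$. Hence the excess $E=T_{uu}-T_{uu}^{\rm an}$ obeys
\begin{equation}
E_{x}=\frac{V}{4}\,\partial _{x}\langle \phi ^{2}\rangle +\frac{fW_{x}}{16\pi },\qquad E(r_{+})=0. \label{ward}
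\end{equation}
In this section $W=m^{2}>0$ and $r>r_{+}$.

We first express $E$ through the Euclidean modes, which satisfy $y_{xx}=(\omega _{n}^{2}+V)y$ with $\omega _{n}=|n|\kappa $, $n\in \mathbb{Z}$. Let $y_{n}^{L}$ be regular at the horizon and let $y_{n}^{R}$ decay at infinity. Define $a_{n}$ and $b_{n}$ by $\partial _{x}\ln y_{n}^{L}=\omega _{n}+a_{n}$ and $\partial _{x}\ln y_{n}^{R}=-\omega _{n}-b_{n}$. Then
\begin{equation}
\partial _{x}a_{n}=V-2\omega _{n}a_{n}-a_{n}^{2},\qquad -\partial _{x}b_{n}=V-2\omega _{n}b_{n}-b_{n}^{2}. \label{ric}
\end{equation}
The Dirichlet principle, with $y=e^{-\omega _{n}|x-\xi |}\chi (\xi )$, gives
\begin{equation}
a_{n}(x)=\inf_{\chi }\int_{-\infty }^{x}e^{-2\omega _{n}|x-\xi |}(\chi _{\xi }^{2}+V\chi ^{2})\,d\xi ,\qquad
b_{n}(x)=\inf_{\chi }\int_{x}^{0}e^{-2\omega _{n}|x-\xi |}(\chi _{\xi }^{2}+V\chi ^{2})\,d\xi . \label{var}
\end{equation}
Here $\chi (x)=1$, and in the second integral $\chi $ vanishes at the boundary. The minimizers lie between $0$ and $1$.

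Thus $a_{n}$ increases when $V$ is raised to the left of $x$. Likewise $b_{n}$ increases when $V$ is raised to the right of $x$, or when the boundary is moved closer. We also read off $0\leq a_{n}\leq a_{0}\leq \int_{-\infty }^{x}V$ and $0\leq b_{n}\leq b_{0}$. For $n\neq 0$ we have $a_{n}\leq V(x)/2\omega _{n}$, and $b_{n}=O(1/|n|)$ locally uniformly in $x$.

The diagonal of the radial Green function is $g_{n}=(2\omega _{n}+a_{n}+b_{n})^{-1}$. Splitting the points by $\epsilon $ in Euclidean time and subtracting $-\frac{1}{4\pi }\ln (f\epsilon ^{2})$, we get
\begin{equation}
\langle \phi ^{2}\rangle =\frac{\ln f}{4\pi }+T_{H}g_{0}+T_{H}\sum_{n\neq 0}\Big(g_{n}-\frac{1}{2\omega _{n}}\Big)+{\rm const}.
\end{equation}
Put $S_{n}=a_{n}b_{n}g_{n}$. Eq.~(\ref{ric}) implies $\partial _{x}g_{n}=(a_{n}-b_{n})g_{n}$ and $\partial _{x}S_{n}=-V\partial _{x}g_{n}$. Therefore
\begin{eqnarray}
\partial _{x}\langle \phi ^{2}\rangle &=&-\frac{h_{x}}{2\pi h}+T_{H}\sum_{n}\frac{a_{n}-b_{n}}{2\omega _{n}+a_{n}+b_{n}}, \label{dphi} \\
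E &=&\frac{m^{2}f}{16\pi }-\frac{T_{H}}{4}\sum_{n}\frac{a_{n}b_{n}}{2\omega _{n}+a_{n}+b_{n}}. \label{E}
\end{eqnarray}
Both sums converge locally uniformly. There is no integration constant in (\ref{E}), because $\sum S_{n}\leq a_{0}+Vb_{0}\sum_{n\neq 0}(2\omega _{n})^{-2}$ tends to zero at the horizon. Each summand of (\ref{dphi}) increases with $a_{n}$ and decreases with $b_{n}$, while $S_{n}$ increases with both.

We will compare the black hole with hyperbolic cones $L^{2}(d\rho ^{2}+\sinh ^{2}\rho \,d\sigma ^{2})$. Here $\sigma =k\tau $ with $k>\kappa $, and the Euclidean time $\tau $ keeps the period $1/T_{H}$. The total angle is then $2\pi /q$ with $q=\kappa /k<1$. In the coordinate $x$ such a cone has
\begin{equation}
\tilde{h}=\frac{\sinh k(x_{\infty }-x)}{kL}=\frac{1}{kL\sinh \rho },\qquad \tilde{P}=k^{2}. \label{cone}
\end{equation}
Eqs.~(\ref{dphi}) and (\ref{E}) hold on the cone too, if $\tilde{E}$ is defined by integrating (\ref{ward}) from the tip.

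Let $G(c)=Q_{\Delta -1}(c)/2\pi $ be the Green function of the smooth hyperbolic plane, where $c=\cosh ({\rm distance}/L)$, $\Delta (\Delta -1)=m^{2}L^{2}$ and $\Delta >1$. It is positive and strictly decreasing, and $\int_{1}^{\infty }G\,dc=1/(2\pi m^{2}L^{2})$. Sommerfeld's method \cite{Dowker} gives
\begin{equation}
\langle \phi ^{2}\rangle _{\rm cone}={\rm const}-\int_{0}^{\infty }w(s)\,G\big(1+(1+\cosh s)\sinh ^{2}\rho \big)\,ds,\qquad w(s)=\frac{q}{\pi }\,\frac{\sin \pi q}{\cosh qs-\cos \pi q}. \label{somm}
\end{equation}
To check this, put $K(\sigma )=G(\cosh \rho \cosh \rho _{1}-\sinh \rho \sinh \rho _{1}\cos \sigma )$. For $\nu \geq 0$, integrate $e^{i\nu \sigma }K$ along the contour $-\pi +i\infty \rightarrow -\pi \rightarrow \pi \rightarrow \pi +i\infty $. The result is
\begin{equation*}
2\int_{0}^{\pi }K(\sigma )\cos \nu \sigma \,d\sigma -2\sin \pi \nu \int_{0}^{\infty }e^{-\nu s}K(\pi +is)\,ds.
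\end{equation*}
By partial integration it solves the radial equation with angular momentum $\nu $. It is bounded at the tip, decays at infinity, and inherits the correct derivative jump from the singularity of $K$ at $\sigma =0$. So it is the radial Green function. In the Fourier sum over $\nu =q|n|$, with weight $q/2\pi $, the first term reproduces $K$ for $|\sigma |<\pi $. The second is a geometric series and gives the integral in (\ref{somm}). Since $w>0$, the function $\langle \phi ^{2}\rangle _{\rm cone}$ has a strictly positive radial derivative.

Now fix an exterior point $x_{0}$. Let $\tilde{h}$ solve $\tilde{h}_{xx}=k^{2}\tilde{h}$ with the same value and slope as $h$ at $x_{0}$. By (\ref{P}),
\begin{equation}
h(x)-\tilde{h}(x)=\int_{x_{0}}^{x}\frac{\sinh k(x-\xi )}{k}\,[P(\xi )-k^{2}]\,h(\xi )\,d\xi . \label{comp}
\end{equation}
Choose $k^{2}=P(x_{0})>\kappa ^{2}$. At $x_{0}$ we have $h_{x}<0$ and $h_{x}^{2}-k^{2}h^{2}=f''/2>0$, so $\tilde{h}$ is of the form (\ref{cone}). Because $P$ is increasing, (\ref{comp}) gives $V\geq \tilde{V}$ to the left of $x_{0}$. To the right it gives $V\leq \tilde{V}$ and $x_{\infty }\leq 0$. Hence $a_{n}\geq \tilde{a}_{n}$ and $b_{n}\leq \tilde{b}_{n}$ at $x_{0}$ for every $n$. The first term of (\ref{dphi}) is the same in both geometries, so
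\begin{equation}
\partial _{x}\langle \phi ^{2}\rangle (x_{0})\geq \partial _{x}\langle \phi ^{2}\rangle _{\rm cone}(x_{0})>0.
\end{equation}
By (\ref{ward}), $E$ is strictly increasing as well.

To find its limit we use the cone with $k^{2}=M$, $L=1$ and $x_{\infty }=0$. Inserting (\ref{somm}) in (\ref{ward}) and integrating by parts in $\sinh ^{2}\rho $ gives
\begin{equation}
\tilde{E}(x\rightarrow 0)=\frac{M}{8\pi }\int_{0}^{\infty }\frac{w(s)\,ds}{1+\cosh s}=\frac{M}{8\pi }\,\frac{1-q^{2}}{6}=\frac{M-\kappa ^{2}}{48\pi }.
\end{equation}
The integral is found by integrating $\cot (q\sigma /2)/(1-\cos \sigma )$ around the strip $|{\rm Re}\,\sigma |\leq \pi $. The only pole is at $\sigma =0$, with residue $(1-q^{2})/3q$.

It remains to show that $E-\tilde{E}\rightarrow 0$. Near the boundary $P-M=O(x^{2})$. Eq.~(\ref{comp}) with $x_{0}=0$ then shows that $\delta V=V-\tilde{V}$ is integrable and $0\leq \delta V\leq Cx^{2}$. Use the minimizers $\tilde{\chi}$ of the cone as trial functions in (\ref{var}). This gives
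\begin{equation}
0\leq (a_{n}-\tilde{a}_{n})+(b_{n}-\tilde{b}_{n})\leq \int_{-\infty }^{0}e^{-2\omega _{n}|x-\xi |}\,\delta V\,\tilde{\chi}^{2}\,d\xi . \label{trial}
\end{equation}
As $x\rightarrow 0$ we have $\tilde{y}_{n}^{L}(x)\rightarrow \infty $, since $\tilde{V}\simeq m^{2}/x^{2}$. Thus $\tilde{\chi}(\xi )\rightarrow 0$ at fixed $\xi $, and the right side of (\ref{trial}) tends to zero for each $n$. For $n\neq 0$ it is also at most $C(x^{2}/\omega _{n}+\omega _{n}^{-3})$.

By (\ref{var}), $a_{0}+b_{0}\leq C/|x|$ near the boundary. The derivatives of $S_{n}$ with respect to $a_{n}$ and $b_{n}$ are therefore at most $\min (1,C/\omega _{n}|x|)$. So $S_{n}-\tilde{S}_{n}\rightarrow 0$ for each $n$, and $0\leq S_{n}-\tilde{S}_{n}\leq C(|x|\omega _{n}^{-2}+\omega _{n}^{-3})$ for $n\neq 0$. Dominated convergence in (\ref{E}) gives $E-\tilde{E}\rightarrow 0$.

We have proved the first result. \emph{For every $m>0$, both $\langle \phi ^{2}\rangle $ and $T_{uu}-T_{uu}^{\rm an}$ increase strictly with $r$ in the exterior, and}
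\begin{equation}
\frac{\kappa ^{2}-P(r)}{48\pi }<T_{uu}(r)<\frac{M-P(r)}{48\pi },\qquad r>r_{+}. \label{main1}
\end{equation}
\emph{Neither of the constants $\kappa ^{2}$ and $M$ can be improved, because}
\begin{equation}
T_{uu}-T_{uu}^{\rm an}\leq \frac{m^{2}f}{16\pi },\qquad \lim_{r\rightarrow \infty }(T_{uu}-T_{uu}^{\rm an})=\frac{M-\kappa ^{2}}{48\pi }. \label{main1b}
\end{equation}
At each radius the anomaly value is thus the infimum of $T_{uu}$ over all masses. At infinity any nonzero mass cancels it completely.

The one-sided comparison extends to any smooth $f$ with $f(r_{+})=0$ and $f'>0$ on $[r_{+},\infty )$. Take $k=\kappa $ in (\ref{comp}). The comparison surface is then a smooth hyperbolic plane, flat plane or sphere, on which $\langle \phi ^{2}\rangle $ is constant and $\tilde{E}=0$. If $P\geq \kappa ^{2}$ everywhere, then $V\leq \tilde{V}$ on both sides of $x_{0}$, and (\ref{E}) gives $E(x_{0})\geq 0$. If $P\leq \kappa ^{2}$ everywhere, the inequalities reverse. So \emph{whenever $T_{uu}^{\rm an}$ has one sign throughout the exterior, the mass correction has the opposite sign or vanishes}. For example, the two-dimensional Schwarzschild metric has $T_{uu}\leq T_{uu}^{\rm an}$ for all masses and exterior radii.

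\section{Gauge anomaly}

We next consider a Dirac field of mass $m>0$ and charge $e\neq 0$. By charge conjugation $j$ is even in $e$, so we take $e>0$. After rescaling the spinor by $f^{1/4}$, the Hamiltonian in the gauge regular at the horizon is
\begin{equation}
H=-i\sigma _{3}\partial _{x}-N\sigma _{2}-\mu ,\qquad N=m\sqrt{f},\qquad \mu =e[A(r_{+})-A(r)]=\frac{er_{-}}{r_{+}}\Big(1-\frac{r_{+}^{2}}{r^{2}}\Big).
\end{equation}
The Hartle-Hawking state is thermal for $H$ at temperature $T_{H}$. We will need the phases
\begin{equation}
\vartheta (x)=2\int_{x}^{0}\mu \,d\xi ,\qquad \Theta =\vartheta (-\infty )=\frac{2er_{-}}{r_{+}}\int_{r_{+}}^{\infty }\frac{dr}{r^{2}-r_{-}^{2}}=\frac{e}{r_{+}}\ln \frac{r_{+}+r_{-}}{r_{+}-r_{-}}.
\end{equation}

Let $\omega =(n+\frac{1}{2})\kappa $ with $n\geq 0$, and put $\Omega =\omega -i\mu $. The equation $H\psi =i\omega \psi $ reads $\psi _{x}=(-\Omega \sigma _{3}+N\sigma _{1})\psi $. We use the Riccati variables familiar from superconductivity \cite{SM}. Let $\gamma =\psi _{1}/\psi _{2}$ for the solution decaying at the horizon. Let $\tilde{\gamma}=-\psi _{2}/\psi _{1}$ for the solution behaving as $|x|^{m}(1,-1)$ at the boundary. Then
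\begin{equation}
\gamma _{x}=N(1-\gamma ^{2})-2\Omega \gamma ,\qquad -\tilde{\gamma}_{x}=N(1-\tilde{\gamma}^{2})-2\Omega \tilde{\gamma}, \label{gam}
\end{equation}
with $\gamma \simeq N/(2\omega +\kappa )$ at the horizon and $\tilde{\gamma}(0)=1$.

Since $\partial _{x}(|\psi _{2}|^{2}-|\psi _{1}|^{2})=2\omega |\psi |^{2}$, we have $|\gamma |<1$ and $|\tilde{\gamma}|<1$. Eq.~(\ref{gam}) then gives $\partial _{x}|\gamma |\leq N-2\omega |\gamma |$ and $-\partial _{x}|\tilde{\gamma}|\leq N-2\omega |\tilde{\gamma}|$. Hence
\begin{equation}
|\gamma (x)|\leq \frac{N(x)}{2\omega },\qquad |\tilde{\gamma}(x)|\leq e^{-\omega |x|}+\frac{N(x/2)}{2\omega }. \label{gambd}
\end{equation}

The Green function of $H-i\omega $ is built from these two solutions and jumps by $i\sigma _{3}$ across the diagonal. Its trace on the diagonal is $i(1-\gamma \tilde{\gamma})/(1+\gamma \tilde{\gamma})$ from either side, and negative frequencies give the complex conjugate. The number density per unit $x$ is $-T_{H}$ times the sum of these traces. Because the net current vanishes, $j$ is $e/2$ times this density.

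For $m=0$ we have $\gamma =0$, and gauge-invariant point splitting gives $j^{\rm an}=e\mu /2\pi $. The remainder converges absolutely by (\ref{gambd}) and needs no regularization:
\begin{equation}
j=j^{\rm an}-2eT_{H}\sum_{n\geq 0}\frac{{\rm Im}(\gamma _{n}\tilde{\gamma}_{n})}{|1+\gamma _{n}\tilde{\gamma}_{n}|^{2}}. \label{j}
\end{equation}
As a check, for constant $N>\mu $ the trace is $i\Omega /\sqrt{\Omega ^{2}+N^{2}}$. Eq.~(\ref{j}) then gives $j=0$ at zero temperature, as it must inside a mass gap.

Suppose first that $\Theta \leq \pi $. The phase $\theta =\arg \gamma $ starts from zero at the horizon and obeys
\begin{equation}
\theta _{x}=2\mu -N\big(|\gamma |+|\gamma |^{-1}\big)\sin \theta . \label{phase}
\end{equation}
While $\gamma \neq 0$ and $|\theta |<\pi $, this has the form $\theta _{x}=2\mu -c(x)\theta $ with $c>0$. It follows that $0<\theta <\Theta -\vartheta (x)$, so $\theta $ cannot approach $\pi $ at any $x<0$. Nor can $\gamma $ vanish: at a first zero $\gamma _{x}=N>0$, which would force $\theta \rightarrow \pi $.

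The same argument, started from the boundary, gives $0<\arg \tilde{\gamma}<\vartheta (x)$. Thus $0<\arg (\gamma \tilde{\gamma})<\Theta \leq \pi $. Every summand in (\ref{j}) is positive, and $j<j^{\rm an}$.

Suppose now that $\Theta >\pi $, and let $m\rightarrow 0$ at fixed $x$. Since ${\rm Re}(1+\tilde{\gamma})>0$, Eq.~(\ref{gam}) gives $|1-\tilde{\gamma}|\leq 2\int_{x}^{0}|\Omega |\,d\xi $ uniformly in $m$. The singularity of $N$ at the boundary therefore does not affect the limit, and
\begin{equation*}
\tilde{\gamma}\rightarrow e^{2\omega x+i\vartheta (x)},\qquad \frac{\gamma \tilde{\gamma}}{m}\rightarrow \int_{-\infty }^{x}\sqrt{f}\,e^{2\omega \xi +i\vartheta (\xi )}\,d\xi .
\end{equation*}
By (\ref{gambd}) the limit may be taken inside the sum (\ref{j}). Summing over $n$ and changing the variable from $\xi $ to $\vartheta $, we get
\begin{equation}
\lim_{m\rightarrow 0}\frac{j-j^{\rm an}}{m}=-eT_{H}\int_{\vartheta (x)}^{\Theta }\lambda \sin \vartheta \,d\vartheta ,\qquad \lambda =\frac{\sqrt{f}}{2\mu \sinh \kappa |\xi |}. \label{small}
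\end{equation}
The weight $\lambda $ has a finite positive limit at the horizon, and
\begin{equation*}
\partial _{\xi }\ln \lambda =\Big(r-\frac{2r_{+}^{2}}{r}+\frac{r_{+}^{2}r_{-}^{2}}{r^{3}}\Big)+\kappa \coth \kappa |\xi |.
\end{equation*}
The bracket equals $-\kappa $ at $r_{+}$, and its derivative $1+2r_{+}^{2}/r^{2}-3r_{+}^{2}r_{-}^{2}/r^{4}$ is positive. So $\lambda $ increases with $\xi $ and decreases with $\vartheta $. Choose the radius at which $\vartheta (x)=\pi $. There
\begin{equation*}
\int_{\pi }^{\Theta }\lambda \sin \vartheta \,d\vartheta =-\lambda (\Theta )(1+\cos \Theta )+\int_{\pi }^{\Theta }(1+\cos \vartheta )\frac{d\lambda }{d\vartheta }\,d\vartheta <0,
\end{equation*}
so $j>j^{\rm an}$ for all sufficiently small $m$.

This proves the second result. \emph{The inequality $j<j^{\rm an}$ holds for all $m>0$ and all $r>r_{+}$ if and only if}
\begin{equation}
|e|\,\ln \frac{r_{+}+r_{-}}{r_{+}-r_{-}}\leq \pi r_{+}. \label{main2}
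\end{equation}

Heavy fields obey the bound beyond this threshold as well. If $\mu \leq N$ everywhere, the right side of (\ref{phase}) is negative at $\theta =\pi /2$. Both phases then stay in $(0,\pi /2)$, and again $j<j^{\rm an}$. Maximizing $\mu ^{2}/f$ shows that this happens when $m\geq |e|r_{-}/[r_{+}(r_{+}+\sqrt{r_{+}^{2}-r_{-}^{2}})]$.

\section{Gravitational anomaly and Hawking radiation}

This black hole has no flat region at infinity, but the modes become free again at the inner horizon. There the gravitational anomaly predicts a difference of two black body fluxes,
\begin{equation}
T_{uu}^{\rm an}(r_{-})=\frac{\kappa _{+}^{2}-\kappa _{-}^{2}}{48\pi }=\int_{0}^{\infty }\frac{\omega \,d\omega }{2\pi }(n_{+}-n_{-}),\qquad n_{\pm }=\frac{1}{e^{2\pi \omega /\kappa _{\pm }}-1}. \label{planck}
\end{equation}
We compare this with the exact flux for the Lagrangian $-\frac{1}{2}r^{p}[(\nabla \varphi )^{2}+m^{2}\varphi ^{2}]$, where $m\geq 0$ and $-1<p<3$. The case $p=0$ is the field of Section III, and $p=1$ is the circularly symmetric mode of a BTZ scalar.

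The field $\phi =r^{p/2}\varphi $ has $W=m^{2}+r^{-p/2}\Box r^{p/2}$. The radial equation for $\varphi =e^{-i\omega t}Y(r)$ is
\begin{equation}
(r^{p}fY')'=r^{p}\Big(m^{2}-\frac{\omega ^{2}}{f}\Big)Y. \label{rad}
\end{equation}
The boundary condition selects $r^{-\Delta }$ times a real power series in $r^{-2}$, where $\Delta $ is now the positive root of $\Delta (\Delta -1-p)=m^{2}$. This solution is even in $\omega $. Near the event horizon $r^{p/2}Y\simeq ce^{-i\omega x}+\bar{c}e^{i\omega x}$.

The positive frequency modes of the Hartle-Hawking state are the continuations of these modes, for all real $\omega $, through the lower half plane of $U=-e^{-\kappa u}$ \cite{Unruh}. Since $r-r_{+}\propto -Ue^{\kappa v}$, the path passes \emph{above} $r_{+}$ in the complex $r$ plane. Between the horizons, $x$ is a time coordinate running from $-\infty $ at $r_{+}$ to $+\infty $ at $r_{-}$. The modes there are $e^{\pm i\omega t}Z/\sqrt{4\pi \omega }$ with $\omega >0$, where $Z$ is the continuation of
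\begin{equation}
\frac{r^{p/2}Y}{|c|\sqrt{2\sinh (\pi \omega /\kappa )}}. \label{Z}
\end{equation}
Define $\alpha (x)$ and $\beta (x)$ by $Z=\alpha e^{-i\omega x}+\beta e^{i\omega x}$ and $Z_{x}=-i\omega (\alpha e^{-i\omega x}-\beta e^{i\omega x})$. Passing above $r_{+}$ multiplies $e^{\mp i\omega x}$ by $e^{\pm \pi \omega /2\kappa }$. Hence $|\alpha |^{2}-|\beta |^{2}=1$ and $|\beta (-\infty )|^{2}=n_{+}$. The spectrum arriving at the inner horizon is $n(\omega )=|\beta (+\infty )|^{2}$.

We need two estimates, uniform in $x$. For large $\omega $, we integrate $\beta _{x}=-(iV/2\omega )(\beta +\alpha e^{-2i\omega x})$ by parts, using $\alpha _{x}=(iV/2\omega )(\alpha +\beta e^{2i\omega x})$. Because $V$ and $V_{x}$ decay exponentially, this gives $\beta =O(\omega ^{-2})$.

For small $\omega $, note that at $\omega =0$ the quantity $r^{p}fY'$ is negative and nondecreasing in the exterior, by (\ref{rad}). It is therefore nonzero at $r_{+}$, and $\omega |c|$ has a positive limit as $\omega \rightarrow 0$. By (\ref{Z}), $Z$ and $Z_{x}$ are $O(\sqrt{\omega })$ at a fixed interior point. The Volterra equation for $Z$ then gives $|Z|\leq C\sqrt{\omega }(1+|x|)$ and $|Z_{x}|^{2}+\omega ^{2}|Z|^{2}\leq C\omega $. So $\omega |\beta |^{2}$ is bounded.

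Point splitting in $t$ yields
\begin{equation}
\langle \phi ^{2}\rangle =\frac{\ln |f|}{4\pi }+\int_{0}^{\infty }\frac{d\omega }{2\pi \omega }\big(|Z|^{2}-\mathbf{1}_{\omega >1}\big)+{\rm const}.
\end{equation}
The mode equation implies $V\partial _{x}|Z|^{2}=\partial _{x}(|Z_{x}|^{2}+\omega ^{2}|Z|^{2})=4\omega ^{2}\partial _{x}|\beta |^{2}$. Thus (\ref{ward}) integrates to
\begin{equation*}
E=\frac{V}{16\pi }+\int_{0}^{\infty }\frac{\omega \,d\omega }{2\pi }\big(|\beta (x)|^{2}-n_{+}\big).
\end{equation*}
The two estimates justify the limits $x\rightarrow \pm \infty $ under the integral. Adding (\ref{planck}), we obtain the analogue of the mode formulas of \cite{ZLO,HWZ},
\begin{equation}
T_{uu}(r_{-})=\int_{0}^{\infty }\frac{\omega \,d\omega }{2\pi }\,(n-n_{-}). \label{inner}
\end{equation}
For $p\neq 0$ one may define the stress tensor at fixed dilaton instead of fixed $W$. This changes $T_{uu}$ by $f$ times terms of at most polynomial growth in $x$, so (\ref{inner}) is unaffected.

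To find the sign of $n-n_{-}$, we continue $Z$ further, above $r_{-}$ and into $0<r<r_{-}$. Such continuations are familiar from the monodromy method \cite{MN}. Only the differential equation is continued, and nothing is assumed about the state beyond the Cauchy horizon.

On this interval put $x=\int_{0}^{r}dr/f$, so that $Z\simeq \alpha _{1}e^{-i\omega x}+\beta _{1}e^{i\omega x}$ as $x\rightarrow \infty $. Passing above $r_{-}$ gives
\begin{equation}
|\alpha _{1}|^{2}=(1+n)\,e^{-\pi \omega /\kappa _{-}},\qquad |\beta _{1}|^{2}=n\,e^{\pi \omega /\kappa _{-}}. \label{ab}
\end{equation}
From here on we normalize $Y=r^{-p/2}Z$. The conserved Wronskian on $0<r<r_{-}$ is
\begin{equation}
{\rm Im}\,(\bar{Y}r^{p}fY')=-\omega (|\alpha _{1}|^{2}-|\beta _{1}|^{2})=2\omega \sinh (\pi \omega /\kappa _{-})\,(n-n_{-}). \label{wr}
\end{equation}

Eq.~(\ref{rad}) has no singular point inside the first quadrant. We can therefore also reach $r=0$ from infinity along the imaginary axis $r=is$. There the equation becomes
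\begin{equation}
(s^{p}FY_{s})_{s}=s^{p}\Big(m^{2}+\frac{\omega ^{2}}{F}\Big)Y,\qquad F=\frac{(s^{2}+r_{+}^{2})(s^{2}+r_{-}^{2})}{s^{2}}>0. \label{eucl}
\end{equation}
Up to a constant factor, $Y$ is real on this axis and behaves as $s^{-\Delta }$. By (\ref{eucl}), $Y$ and $-s^{p}FY_{s}$ are positive and grow as $s$ decreases.

Near the origin the first order system for $(Y,r^{p}fY')$ has coefficients of order $|r|^{2-p}$ and $|r|^{p}$. These are integrable for $-1<p<3$. So both components have finite limits at $r=0$, independent of the direction of approach. In particular
\begin{equation}
B=\lim_{s\rightarrow 0}\frac{-s^{p}FY_{s}}{Y}>0,\qquad \lim_{r\rightarrow 0}\frac{r^{p}fY'}{Y}=-ie^{i\pi p/2}B. \label{B}
\end{equation}
Evaluating (\ref{wr}) at $r=0$ and using (\ref{inner}), we get the third result:
\begin{equation}
T_{uu}(r_{-})=-\frac{\cos (\pi p/2)}{4\pi }\int_{0}^{\infty }\frac{B\,|Y(0)|^{2}}{\sinh (\pi \omega /\kappa _{-})}\,d\omega . \label{main3}
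\end{equation}
The integrand is strictly positive. \emph{For every $m\geq 0$ and every $0<r_{-}<r_{+}$, the flux at the inner horizon is negative for $-1<p<1$, zero for $p=1$, and positive for $1<p<3$.}

Finally we take $p=0$ and $m>0$, and prove the complementary bound $n>n_{+}$. In the variable $z=\int_{s}^{\infty }ds/F$, Eq.~(\ref{eucl}) reads $Y_{zz}=(\omega ^{2}+m^{2}F)Y$ on $0<z<d$, with $Y=0$ at $z=0$. The length of the interval is
\begin{equation}
d=\int_{0}^{\infty }\frac{ds}{F}=\frac{\pi }{2(r_{+}+r_{-})}=\frac{\pi }{2}\Big(\frac{1}{\kappa _{+}}-\frac{1}{\kappa _{-}}\Big). \label{d}
\end{equation}
Sturm comparison with $m=0$ gives $B>\omega \coth \omega d$.

On $0<r<r_{-}$ the potential $V=m^{2}f$ decreases monotonically to zero. Let $X$ be the solution of $X_{xx}+(\omega ^{2}-V)X=0$ with $X\simeq e^{-i\omega x}$ as $x\rightarrow \infty $. We claim that $|X|\geq 1$. Otherwise $|X|$ attains a minimum $\ell <1$ over some half-line $[x_{1},\infty )$, say at $x_{2}$. The function $I=|X_{x}|^{2}+(\omega ^{2}-V)|X|^{2}$ obeys $I_{x}=-V_{x}|X|^{2}$ and $I(\infty )=2\omega ^{2}$. Hence
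\begin{equation*}
I(x_{2})\leq 2\omega ^{2}-V(x_{2})\ell ^{2}.
\end{equation*}
But the Wronskian gives $|X_{x}|\geq \omega /|X|$, so $I(x_{2})\geq \omega ^{2}(\ell ^{-2}+\ell ^{2})-V(x_{2})\ell ^{2}$. This is a contradiction.

At $x=0$ we can therefore write $X_{x}/X=c_{1}-ic_{2}$, with $c_{1}$ real and $0<c_{2}=\omega /|X(0)|^{2}\leq \omega $. Now $Z=\alpha _{1}X+\beta _{1}\bar{X}$, and $Z_{x}/Z=-iB$ at $x=0$ by (\ref{B}). It follows that
\begin{equation}
1>\Big|\frac{\beta _{1}}{\alpha _{1}}\Big|^{2}=\frac{c_{1}^{2}+(B-c_{2})^{2}}{c_{1}^{2}+(B+c_{2})^{2}}\geq \Big(\frac{B-\omega }{B+\omega }\Big)^{2}>e^{-4\omega d}.
\end{equation}
By (\ref{ab}) and (\ref{d}), this says $e^{-2\pi \omega /\kappa _{+}}<n/(1+n)<e^{-2\pi \omega /\kappa _{-}}$. We have proved the last result. \emph{For $p=0$ and every $m>0$,}
\begin{equation}
n_{+}(\omega )<n(\omega )<n_{-}(\omega )\quad \text{for all }\omega >0,\qquad \frac{\kappa _{+}^{2}-\kappa _{-}^{2}}{48\pi }<T_{uu}(r_{-})<0. \label{main4}
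\end{equation}
As $m\rightarrow 0$, $n\rightarrow n_{+}$ at each frequency. By dominated convergence the anomaly value is again the exact infimum over all masses.

\section{Conclusions and comments}

The anomalies of the Achucarro-Ortiz black hole constrain massive fields even though they no longer determine the fluxes. For a minimally coupled scalar, the anomaly value is the sharp lower bound on the outgoing energy flux, both throughout the exterior and at the inner horizon. For a Dirac field, the gauge anomaly bounds the outgoing charge flux from above for all masses exactly when (\ref{main2}) holds. The corresponding massless fluxes of \cite{XLZ} are the limiting cases of these inequalities.

At the inner horizon the spectrum of the massive scalar lies between the Planck spectra of the two horizons at every frequency. In the regular coordinate $V_{-}=-e^{-\kappa _{-}v}$, the ingoing flux is $T_{uu}/(\kappa _{-}V_{-})^{2}$. By (\ref{main3}) it diverges as $V_{-}^{-2}$ for every $p\neq 1$ in our range, with no exceptional mass or nonextremal black hole. The zero at $p=1$ agrees with the known BTZ cancellation \cite{DRS,HWZ}, and (\ref{main3}) shows that it is isolated in this family. This differs from the four-dimensional Reissner-Nordstr\"{o}m black hole, where numerical work finds that the sign changes with the black hole charge \cite{CPT}.

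Our results concern free fields in the Hartle-Hawking state on a fixed background. We have not bounded the energy flux of the massive Dirac field. It also remains open whether the scalar flux $T_{uu}$ is negative at every exterior radius, as it is for $m=0$.

\end{document}
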